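\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\q}{{\bf q}}
\newcommand{\e}{{\bf e}}
\newcommand{\tv}{{\bf t}}
\newcommand{\nv}{{\bf n}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iu}{{\rm i}}

\title[Finiteness of curved relative equilibria]{Finiteness of relative equilibria in the curved 3- and 4-body problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 70F10; Secondary 70F15, 14H05}

\begin{document}

\begin{abstract}
We study the analogue of Smale's sixth problem for the gravitational $n$-body problem in $\mathbb S^3_\kappa$ and $\mathbb H^3_\kappa$. In $\mathbb H^3_\kappa$ we prove that any 3 or 4 positive masses have finitely many classes of relative equilibria for every choice of the frequencies. In $\mathbb S^3_\kappa$ we prove the same for any 3 masses and for 4 masses outside a proper algebraic set. For the remaining masses, a continuum could occur only at finitely many values of the moment of inertia. We also obtain finiteness for any number of bodies on a geodesic, apart from the orbits generated from fixed points. Finally, we show that finiteness fails for 8 equal masses in $\mathbb S^5$.
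\end{abstract}

\maketitle
\tableofcontents

\part{\rm INTRODUCTION}

We begin with the question, its background, and a summary of what is proved.

\section{The problem}

A relative equilibrium of the curved $n$-body problem is a solution obtained by moving a configuration with a one-parameter group of isometries. Diacu \cite{D} showed that such orbits are of five types, gave existence criteria, and proved that the bodies move on circles, Clifford tori, hyperbolas, or hyperbolic cylinders (\cite[Theorems 1--3]{D}). These theorems describe how a relative equilibrium moves, but not how many there are. Section 22.1 of \cite{D} asks whether their number is finite.

Curved space has no dilations, and relative equilibria change shape as their size varies. To count them one must therefore fix either the frequencies or, as proposed in \cite{DSZ} and \cite[Section 2.4]{Z}, the moment of inertia. We treat both normalizations.

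\section{Importance}

In the Euclidean plane this question is Smale's sixth problem \cite{Sm}. Euclidean finiteness does not imply finiteness in curved space, where the potential is not homogeneous in the distances, there is no centre of mass, and antipodal singularities appear. The latter matter even for negative curvature, since they are reached by complex continuation.

\section{History}

Hampton and Moeckel \cite{HM} proved finiteness for 4 positive masses in the Euclidean plane. Albouy and Kaloshin \cite{AK} gave another proof and settled 5 bodies for generic masses. The recent preprints \cite{To}, \cite{CT}, \cite{LL} treat all positive masses for 5 bodies. Roberts \cite{R} found a continuum with one negative mass.

In curved space, Diacu, Stoica, and Zhu \cite{DSZ} merged the criteria of \cite{D} into one equation. Zhao and Zhu \cite{ZZ} showed that its solutions in $\mathbb H^3$ are at most 2-dimensional. Tibboel \cite{Ti} and Zhu \cite{Z} proved compactness results. For a given moment of inertia there are $n!/2$ geodesic solutions in $\mathbb H^3$, and the same count holds in a hemisphere if the moment of inertia is small; see \cite{Z}, which also contains a Morse-theoretic lower bound. Explicit equations for collinear orbits appear in \cite{BBJP}. Three bodies on $\mathbb S^2$, especially of equal masses, were analyzed by Fujiwara and P\'erez-Chavela \cite{FP} and by Arathoon \cite{Ar}. Fixed points of 3, 4, and 5 bodies were studied in \cite{DSCZ} and \cite{Z2}. We know of no earlier theorem that gives the finiteness of all relative equilibria for general masses with $n\ge3$, for either sign of the curvature.

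\section{Results}

The main results are stated in Section \ref{main}. Theorem \ref{thH} is the hyperbolic counterpart of the Hampton--Moeckel theorem: for $n\le4$, all positive masses, and all frequencies, the number of classes of relative equilibria in $\mathbb H^3_\kappa$ is finite. Theorem \ref{thS} gives the same conclusion in $\mathbb S^3_\kappa$, except possibly when $n=4$ and both the masses and the moment of inertia are special. Corollary \ref{cor} deduces finiteness for all masses, in both spaces, on all but finitely many levels of the moment of inertia.

Part 2 reduces the problem to the study of a complex algebraic curve. Part 3, which contains most of the work, shows that along such a curve the moment of inertia is constant, then the distances to the rotation axis, and then the mutual distances. Part 4 treats geodesic configurations and fixed points and proves the theorems. Part 5 gives a continuum in $\mathbb S^5$, and Part 6 lists what remains open.

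The strategy of following a continuum to its complex singularities and comparing orders of magnitude there comes from \cite{HM} and \cite{AK}. No computer calculation is used.

\part{\rm BACKGROUND AND REDUCTION}

In this part we put the equations in a form that covers both signs of the curvature.

\section{Equations of motion and relative equilibria}

After rescaling length and time we may take $\kappa=\sigma=\pm1$. On $\mathbb R^4$, with coordinates $w,x,y,z$, let
$$\ip{{\bf a}}{{\bf b}}=\sigma(a_wb_w+a_xb_x+a_yb_y)+a_zb_z .$$
The bodies have masses $m_i>0$, with sum $M$, and positions satisfying $\ip{\q_i}{\q_i}=1$, with $z_i>0$ if $\sigma=-1$. Put
$$c_{ij}=\ip{\q_i}{\q_j},\qquad \tv_{ij}=\q_j-c_{ij}\q_i .$$
Configurations are always nonsingular, i.e.\ $c_{ij}^2\ne1$ for $i\neq j$. The equations of motion \cite{D} are
$$\ddot\q_i={\bf F}_i-\ip{\dot\q_i}{\dot\q_i}\q_i,\qquad
{\bf F}_i=\sum_{j\ne i}\frac{m_j\tv_{ij}}{|1-c_{ij}^2|^{3/2}} .$$
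A configuration with all ${\bf F}_i={\bf 0}$ is a fixed point. In $\mathbb H^3$ there are neither fixed points nor parabolic relative equilibria \cite[Propositions 3 and 5]{D}. So, in suitable coordinates, a relative equilibrium rotates with frequency $\alpha$ in the plane $wx$ and with frequency $\beta$ in the plane $yz$, the second rotation being hyperbolic if $\sigma=-1$.

Let $P$ be the projection on the plane $yz$ and $\lambda=\alpha^2-\sigma\beta^2$. Then $\ddot\q_i=-\alpha^2\q_i+\lambda P\q_i$, and the equations of motion become the criterion of \cite{DSZ},
\begin{equation}\label{crit}
{\bf F}_i=\lambda\big(P\q_i-\ip{P\q_i}{\q_i}\q_i\big),\qquad i=1,\dots,n .
\end{equation}
The moment of inertia is $I=\sum m_i(w_i^2+x_i^2)$.

\begin{definition}{\bf (Classes)}
For $\lambda\ne0$, two solutions of \eqref{crit} are in the same class if they differ by an isometry that preserves each of the planes $wx$ and $yz$. For $\lambda=0$, they are in the same class if they differ by any isometry.
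\end{definition}

\section{Reduction to a surface}

Let $V$ be the linear span of $\q_1,\dots,\q_n$. The hyperbolic case of the next result is due to Zhao and Zhu \cite{ZZ}.

\begin{proposition}\label{red}{\bf (Reduction)}
Let $\q$ solve \eqref{crit} with $\lambda\ne0$. Then $PV\subset V$. If $\sigma=-1$, then $\dim PV=1$. If $\sigma=1$ and $n\le4$, then $\dim V\le3$.
\end{proposition}
\begin{proof}
Write \eqref{crit} as $\sum_jL_{ij}\q_j=\lambda P\q_i$, where the real matrix $L$ has positive entries off the diagonal. This gives $PV\subset V$. The vectors $(w_i),(x_i)$ lie in $\ker L$, and $(y_i),(z_i)$ lie in $\ker(L-\lambda)$. By the Perron--Frobenius theorem, $L$ has exactly one eigenvalue with a positive eigenvector, and it is simple. For $\sigma=-1$ it must be $\lambda$, so $(y_i)$ is a multiple of $(z_i)$. If $n=\dim V=4$, the spectrum would consist of the double eigenvalues $0$ and $\lambda$, which is impossible.
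\end{proof}

On the sphere we may interchange the two planes, which replaces $(\lambda,I)$ by $(-\lambda,M-I)$. So if $\dim V\le3$ we may assume $\dim PV\le1$. If $PV=0$, then $\q$ is a fixed point on a great circle. Otherwise, within its class, $\q$ lies in the hyperplane $y=0$. Let $\e$ be the unit vector of the $z$ axis, and call $h_i=\ip{\q_i}{\e}$ the {\it height} of body $i$. The numbers $c_{ij}$ and $h_i$ determine the class. The quantity $\nu=\sum m_ih_i^2=M-\sigma I$ satisfies
\begin{equation}\label{range}
0<\nu<M\ \ \text{if }\sigma=1,\qquad \nu>M\ \ \text{if }\sigma=-1 .
\end{equation}

Let $s_{ij}=\sqrt{1-c_{ij}^2}$ and $A_{ij}=s_{ij}^{-3}$. For $\sigma=-1$ we take $s_{ij}\in\iu\mathbb R_{>0}$ and replace $\lambda$ by $\iu\lambda$. In both cases \eqref{crit} reads
\begin{equation}\label{E}
\sum_{j\ne i}m_jA_{ij}\tv_{ij}=\lambda h_i(\e-h_i\q_i).
\end{equation}
We view \eqref{E} in the complexified hyperplane, a copy of $\mathbb C^3$ with a nondegenerate bilinear form. Cross products and determinants refer to an orthonormal basis. Equation \eqref{E} implies
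\begin{equation}\label{W}
\sum_{j\ne i}m_jA_{ij}\,\q_i\times\q_j=\lambda h_i\,\q_i\times\e .
\end{equation}
Summing with weights $m_i$ gives an identity of \cite{DSZ},
\begin{equation}\label{J}
\sum_j m_jh_j\q_j=\nu\e .
\end{equation}

\section{Continua and places}

The classes, described by inner products, form semialgebraic sets; we refer to \cite{BCR} for the standard properties of such sets. If a semialgebraic set of classes, with fixed masses and fixed $\lambda$, is infinite, then it lifts to an analytic semialgebraic arc of solutions along which the class is not constant. We call such an arc a {\it continuum}. After shrinking it, we may assume that $\dim V$ is constant and that the above reduction applies in the same way at all its points.

The coordinates and the $s_{ij}$ generate over $\mathbb C$ the function field of a smooth projective curve. A {\it place} is a point of this curve, with its order of vanishing extended to the algebraic closure by Puiseux series. Every nonconstant function has a zero and a pole. At a given place we write
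$$f\preceq g,\qquad f\prec g,\qquad f\asymp g,\qquad f\approx g$$
if $f/g$ is bounded, tends to $0$, has a finite nonzero limit, or tends to $1$, respectively. The symbols $O$, $o$, and $\max$ refer to this order. The limit of a bounded $f$ is $\bar f$.

Let $\lambda\ne0$, and let $U=\sum_{i<j}m_im_jc_{ij}/s_{ij}$. Since $d(c_{ij}/s_{ij})=A_{ij}\,dc_{ij}$, equation \eqref{E} gives
\begin{equation}\label{U}
U-\lambda\nu/2=\text{constant}.
\end{equation}

A pair $ij$, or {\it edge}, is {\it short} if $s_{ij}\prec1$, i.e.\ $\bar c_{ij}=\pm1$. It is {\it long} if $c_{ij}\succ1$, and then $A_{ij}\asymp c_{ij}^{-3}$. If it is not short, then $A_{ij}$, $A_{ij}c_{ij}$, and $c_{ij}/s_{ij}$ are bounded.

Changing the signs of $\q_i$ and of all $s_{ij}$, for one $i$, preserves \eqref{E}, $U$, and $\nu$. After such changes, a triangle with three short edges has either all $\bar c_{ij}=1$ or all $\bar c_{ij}=-1$. We call it {\it flat} or {\it twisted}, respectively. Expanding the Gram determinant gives
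\begin{equation}\label{tri}
\begin{aligned}
&\text{flat:}&&\det(\q_i,\q_j,\q_k)\preceq\max(s_{ij}^2,s_{ik}^2,s_{jk}^2),\\
&\text{twisted:}&&\det(\q_i,\q_j,\q_k)\asymp1,\quad \ip{\tv_{ij}}{\tv_{ik}}\asymp1 .
\end{aligned}
\end{equation}

\part{\rm CONFIGURATIONS THAT SPAN A SURFACE}

Throughout this part we consider a continuum with $\lambda\ne0$, $n\in\{3,4\}$, and $\dim V=3$. Define a symmetric matrix $S$ by
$$S_{ij}=A_{ij}-\frac\lambda\nu h_ih_j,\qquad
m_iS_{ii}=\lambda\Big(1-\frac{m_i}{\nu}\Big)h_i^2-\sum_{j\ne i}m_jA_{ij}c_{ij}.$$
By \eqref{E} and \eqref{J}, $\sum_jS_{ij}m_j\q_j={\bf 0}$, so $S$ has rank at most $n-3$. Hence
\begin{equation}\label{D}
S_{ij}=\xi_i\xi_j\ \text{ for all }i,j,\qquad \sum_jm_j\xi_j\q_j={\bf 0},
\end{equation}
for some algebraic functions $\xi_i$, which vanish if $n=3$. These are curved versions of Dziobek's classical relations; compare \cite{FP} for $n=3$ and \cite{Z2} for fixed points. At a place we put $H=\max h_i$.

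\section{The moment of inertia is constant}\label{sec:nu}

Fix a place at which $H\succ1$ and $\nu\succeq1$, and label the bodies so that $h_1\asymp H$. We measure vectors by their coordinates in the orthonormal basis
$$\q_1,\qquad {\bf p}=\frac{\e-h_1\q_1}{\sqrt{1-h_1^2}},\qquad \q_1\times{\bf p}.$$
The vector $\e/h_1$ has a limit $\e_0$, with $\ip{\e_0}{\e_0}=0$ and $\ip{\bar\q_1}{\e_0}=1$. The first two coordinates of $\q_k$, and hence the third, are $\preceq\max(1,c_{1k})$.

Call body $k$ {\it near} if $c_{1k}\preceq1$ and {\it remote} otherwise. A near body has a limit $\bar\q_k$, and we put
$$\eta_k=\lim h_k/h_1=\ip{\bar\q_k}{\e_0}.$$
A near body is {\it high} if $\eta_k\ne0$ and {\it low} otherwise. For a remote body, the limit of $\q_k/c_{1k}$ is null, is orthogonal to $\e_0$, and has first coordinate $1$. It therefore equals $\e_0$. In particular, if $i$ is high and $k$ is remote, then $c_{ik}\asymp c_{1k}$ and $A_{ik}\q_k\prec1$.

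\begin{lemma}\label{near}
Every high body $i$ has a short edge. If it has only one, $ij$, then $\bar\q_j=\pm\bar\q_i$. At least three bodies are near.
\end{lemma}
\begin{proof}
Divide \eqref{W} by $h_1^2$. The right side tends to $\lambda\eta_i\bar\q_i\times\e_0$, whose square is $-\lambda^2\eta_i^4\ne0$. On the left only short edges contribute, and they lead to near bodies. If $ij$ is the only one, squaring gives $s_{ij}^{-4}\asymp H^4$. Then $A_{ij}\asymp H^3$, so $\q_i\times\q_j\prec1$.

If only $1$ and $2$ were near, we would have $\bar\q_2=\pm\bar\q_1$. Adding their equations \eqref{W} with weights $m_1,m_2$ would give $(m_1+m_2)\bar\q_1\times\e_0={\bf 0}$, which is false.
\end{proof}

\begin{lemma}\label{remote}
Suppose body $4$ is remote. Then $1,2,3$ are high, the edges between them are short, $\nu\preceq1$, and
\begin{equation}\label{Jbar}
\sum_{j\ {\rm near}}m_j\eta_j\bar\q_j=\nu'\e_0,
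\end{equation}
where $\nu'=\bar\nu$ or $\nu'=\bar\nu-m_4$.
\end{lemma}
\begin{proof}
Put $C=c_{14}$, $\rho=h_4C/h_1$, and $D=\det(\q_1,\q_2,\q_3)\preceq1$. Pairing \eqref{J} with $\q_1$ gives
\begin{equation}\label{rho}
\nu=m_4\rho+O(1),\qquad\text{so}\quad \rho\preceq\nu .
\end{equation}
Pairing \eqref{W} with $\q_j$ gives equations of Laura--Andoyer type,
\begin{equation}\label{LA}
\sum_{k\ne i,j}m_kA_{ik}\det(\q_i,\q_k,\q_j)=\lambda h_i\det(\q_i,\e,\q_j).
\end{equation}
If $\{i,j,k\}=\{1,2,3\}$ and $i$ is high, it follows that
\begin{equation}\label{LA0}
\Big(\frac{m_kA_{ik}D}{\lambda h_1^2}\Big)^2\longrightarrow
-\eta_i^2\big(\eta_i^2+\eta_j^2-2\bar c_{ij}\eta_i\eta_j\big).
\end{equation}

\smallskip
{\it Step 1: bodies $2$ and $3$ are not both low.} Suppose they are. The form has rank one on $\e_0^\perp$, so $23$ is short. Let $D'=\det(\q_2,\q_3,\q_4)$. From \eqref{LA0} with $i=1$, and then \eqref{LA} with $\{i,j\}=\{2,3\}$, we get
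\begin{equation}\label{four}
A_{12}D\asymp A_{13}D\asymp A_{24}D'\asymp A_{34}D'\asymp H^2 .
\end{equation}
The Gram determinant gives $D'\preceq\max(1,s_{24},s_{34})$. So these four edges are short, $D'\preceq1$, and $A_{24}\asymp A_{34}\succeq H^2$.

By \eqref{D}, $\xi_2\xi_4\asymp\xi_3\xi_4\succeq H^2$. On the other hand $\xi_1\xi_4\prec H^2$, because $h_1h_4/\nu\preceq H^2/C$ by \eqref{rho}. Thus $\xi_1\prec\xi_2\asymp\xi_3$, and the second relation in \eqref{D} gives $\xi_4C\preceq\xi_2$. Hence $A_{23}\asymp\xi_2^2\succ H^2$, and $A_{23}$ dominates all the other $A_{ij}$. By \eqref{U},
\begin{equation}\label{top}
s_{23}^{-1}\asymp U\asymp\nu\preceq H^2 .
\end{equation}

If the triangle $123$ were flat, \eqref{tri} and \eqref{four} would give $H^2\preceq s_{12}^{-1}\prec s_{23}^{-1}$, contrary to \eqref{top}. So it is twisted, and so is $234$, for the same reason. In \eqref{LA} with $(i,j)=(4,2)$, the left side is $\asymp H^2$, while $\det(\q_4,\e,\q_2)\preceq H$ by its Gram determinant. Therefore $h_4\asymp H$, and $C\asymp\rho\asymp\nu\asymp s_{23}^{-1}$.

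The vectors $\tv_{21},\tv_{23},\tv_{24}$ lie in a plane, so their Gram determinant vanishes. Their squares $s_{12}^2,s_{23}^2,s_{24}^2$ tend to $0$, and
$$\ip{\tv_{21}}{\tv_{23}}\asymp\ip{\tv_{23}}{\tv_{24}}\asymp1,\qquad \ip{\tv_{21}}{\tv_{24}}\approx C .$$
This forces $s_{23}^2C^2\asymp C$, i.e.\ $C\asymp s_{23}^{-2}$, a contradiction.

\smallskip
{\it Step 2: no body is low.} Suppose $2$ is high and $3$ is low. Adding the first three equations \eqref{W} with weights $m_i$ gives
$$m_3m_4A_{34}\,\q_3\times\q_4=\lambda\sum_{j\le3}m_jh_j\q_j\times\e+o(1).$$
Here $\q_3\times\q_4/C$ tends to $\bar\q_3\times\e_0$, a nonzero multiple of $\e_0$. So $A_{34}C\preceq H^2$, and $\vv\times\e_0$ is parallel to $\e_0$ for $\vv=\sum_{j\le 3} m_j\eta_j\bar\q_j$. This means that $\ip{\vv}{\e_0}=m_1+m_2\eta_2^2=0$, so $\eta_2$ is not real.

Formula \eqref{LA0} gives first $A_{12}D\asymp H^2$, so that $\bar c_{12}=\pm1$, and then $A_{13}D\asymp A_{23}D\asymp H^2$. Thus the edges of $123$ are short and of the same order $s$. If the triangle were twisted, the inverse of its limiting Gram matrix would have zero diagonal and nonzero other entries, and $\ip{\e_0}{\e_0}=0$ would read $\eta_1\eta_2=0$. So it is flat. We may assume $c_{ij}=1+O(s^2)$ on it, and \eqref{tri} gives $H^2s\preceq1$.

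Let $\tau=\sum_{j\le3}m_jh_j$. Since $\eta_2$ is not real, $\tau\asymp H$. Pairing \eqref{J} with $\q_3$ gives
\begin{equation}\label{tau}
\tau=\nu h_3-m_4h_4c_{34}+o(1).
\end{equation}
As $h_3\prec H$ and $c_{34}\prec C$, the right side is $\prec\nu H$. Hence $\rho\asymp\nu\succ1$, that is, $H/C\prec h_4$.

Write equation \eqref{E} for body $4$ as
\begin{equation}\label{E4}
m_3A_{34}\q_3=\lambda h_4\e-\mu\q_4-{\bf g},\qquad
\mu=\lambda h_4^2-\sum_{j\le3}m_jA_{j4}c_{j4},
\end{equation}
where ${\bf g}=m_1A_{14}\q_1+m_2A_{24}\q_2\preceq C^{-3}$. Pairing with $\q_1$ gives $\mu\preceq\max(h_4H/C,\,H^2/C^2)\prec h_4^2$. The formula for $\mu$ and the square of \eqref{E4} then give
$$m_3A_{34}c_{34}\approx\lambda h_4^2,\qquad m_3^2A_{34}^2=h_4^2\big(\lambda^2+O(\mu)+o(1)\big).$$
If $h_4\succ1$, the first relation makes $34$ short with $A_{34}\asymp h_4^2$, which contradicts the second. So $h_4\preceq1$, $\mu\prec1$, $m_3A_{34}\approx\pm\lambda h_4$, and $c_{34}\approx\pm h_4$. Since $c_{34}$ is bounded, $A_{34}\succeq1$, and therefore $h_4\asymp A_{34}\asymp1$. Pairing \eqref{E4} with $\e$ now shows that $h_3\to\pm1$. By \eqref{tau}, $\tau h_3\approx\nu$.

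Finally, pair equation \eqref{E} with $m_i\q_3$ for $i=1,2$ and add:
\begin{multline*}
\frac{m_1m_2}{s_{12}}\,\frac{c_{13}+c_{23}}{1+c_{12}}+\frac{m_1m_3}{s_{13}}+\frac{m_2m_3}{s_{23}}+o(1)\\
=\lambda\sum_{i\le3}m_ih_i(h_3-c_{i3}h_i).
\end{multline*}
The left side is $U+O(1)$ and the right side is $\lambda(\tau h_3-\nu)+O(1)$. So $U\prec\nu$, which contradicts \eqref{U}.

\smallskip
{\it Step 3.} Now $1,2,3$ are high, so $c_{j4}\asymp C$ for $j\le3$ and $\mu=\lambda h_4^2+O(C^{-2})$ in \eqref{E4}. Pairing \eqref{E4} with $\q_1$ and multiplying by $C/(\lambda h_1^2)$ gives $\rho^2-\rho\to0$. Thus $\bar\rho\in\{0,1\}$, $\nu$ is bounded, and \eqref{Jbar} follows from \eqref{J} with $\nu'=\bar\nu-m_4\bar\rho$. If an edge $ij$ of the triangle $\{i,j,k\}=\{1,2,3\}$ were not short, Lemma \ref{near} would give $\bar\q_i=\pm\bar\q_k=\pm\bar\q_j$, which is absurd.
\end{proof}

\begin{proposition}\label{nuconst}{\bf (Constant moment of inertia)}
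The functions $\nu$ and $U$ are constant along the continuum.
\end{proposition}
\begin{proof}
At a pole of $\nu$ we have $H\succ1$, and all the bodies are near by Lemmas \ref{near} and \ref{remote}. Pairing \eqref{J} with $\q_1$ then gives $\nu\preceq1$. So $\nu$ has no poles, and \eqref{U} completes the proof.
\end{proof}

\section{The heights are constant}

From now on $\nu$ is a real number that satisfies \eqref{range}. In particular $H\succeq1$ at every place. Put $N=\max A_{ij}$.

\begin{lemma}\label{clique}
Suppose $N\succ H^2$ at some place. Then $n=4$ and there is a flat triangle $T$ whose three edges satisfy $A_{ij}\asymp N$. If $k$ is the fourth body, then
$$\xi_k\prec\xi_j\asymp\sqrt N,\qquad A_{jk}\preceq H^2\qquad\text{for all }j\in T.$$
\end{lemma}
\begin{proof}
All the entries of $S$ are $\preceq N$ and one is $\asymp N$. So $n=4$ and $\max\xi_i\asymp\sqrt N$. Let $\hat\xi_i=\lim\xi_i/\sqrt N$ and $T=\{i:\hat\xi_i\ne0\}$. The edges with $A_{ij}\asymp N$ are those within $T$. There are at least two of them because $U$ is constant, so $|T|\ge3$. The formula for $S_{ii}$ gives
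\begin{equation}\label{ker}
\sum_{j\in T}\bar c_{ij}m_j\hat\xi_j=0,\qquad i\in T .
\end{equation}

Consider a symmetric matrix of order $3$ or $4$ with entries $\pm1$ and unit diagonal. After its first row is made positive by sign changes, inspection leaves three possibilities: it has rank one; it is invertible; or it has order $4$, rank $3$, and two equal rows. Only the first allows a kernel vector without zero entries. So we may assume $\bar c_{ij}=1$ on $T$.

The full matrix $(c_{ij})$ cannot have a limit of rank one. Indeed, by \eqref{J}, $\nu$ is an eigenvalue of $(c_{ij}m_j)$, so it would equal $0$ or $M$. Hence $|T|=3$.

If some $A_{jk}\succ H^2$, then $\xi_k\sqrt N\succ H^2$, and all three edges at $k$ are short. Pairing the second relation in \eqref{D} with $\q_k$ gives $\sum_{T}\bar c_{jk}m_j\hat\xi_j=0$. Comparing with \eqref{ker}, the three signs $\bar c_{jk}$ agree. The full matrix then has a limit of rank one, which we have excluded.
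\end{proof}

\begin{proposition}\label{heights}{\bf (Constant heights)}
There is a finite set $\Xi$, depending only on the masses, with the following property. If some height is not constant along the continuum, then $n=4$, $\nu\in\Xi$, $\nu\le M$, and the masses are algebraically dependent over $\mathbb Q$.
\end{proposition}
\begin{proof}
Take a place with $H\succ1$ and use the notation of Section \ref{sec:nu}. Let $B$ be the set of high bodies. Equation \eqref{Jbar} holds, with $\nu'=\nu$ if all the bodies are near. Pairing it with $\bar\q_i$ and with $\e_0$ gives
\begin{equation}\label{eig}
\sum_{j\in B}\bar c_{ij}m_j\eta_j=\nu'\eta_i\quad(i\text{ near}),\qquad \sum_{j\in B}m_j\eta_j^2=0 .
\end{equation}
When the masses are algebraically independent, $\partial$ will denote a derivation of the field $\mathbb C$ with $\partial m_1=1$ and $\partial m_j=0$ for $j\neq1$.

\smallskip
{\it Case 1: all the edges within $B$ are short.} This includes the case of a remote body, by Lemma \ref{remote}, and the case $n=3$, in which $A_{ij}=\lambda h_ih_j/\nu$. The number $\nu'$ is an eigenvalue of $G=(\bar c_{ij}m_j)_{i,j\in B}$, whose entries are $\pm m_j$. There are finitely many such matrices, and $|\nu'|\le\sum_Bm_j$. So $\nu$ lies in a finite set and $\nu\le M$.

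Let $n=3$. By \eqref{eig}, $\eta$ is not a multiple of a real vector, so its eigenspace has dimension at least $2$. This excludes $|B|\le2$. A flat triangle would give $\nu\in\{0,M\}$, so we may take $\bar c_{ij}=-1$ for $i\ne j$. Since $G-\nu$ has rank one, all the masses equal $\nu/2$. Then $\sum\eta_j=\sum\eta_j^2=0$, and the $A_{ij}$ are asymptotically proportional to the three cube roots of unity. As $U$ is bounded, the leading coefficients of the $s_{ij}^{-1}$ add up to zero. But three complex numbers of equal modulus and zero sum have equal cubes. So $n=3$ is impossible.

Suppose the masses are independent. Apply $\partial$ to the first equation in \eqref{eig}, multiply by $m_i\eta_i$, and sum over $B$. The result is $\nu'\eta_1^2=0$. So $\nu'=0\ne\nu$, body $4$ is remote, and $B=\{1,2,3\}$ is flat. Taking $\bar c_{ij}=1$, we have $\sum_B m_j\eta_j=\sum_B m_j\eta_j^2=0$, whence
$$m_1\eta_1:m_2\eta_2:m_3\eta_3=(\eta_2-\eta_3):(\eta_3-\eta_1):(\eta_1-\eta_2).$$
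Since $\eta_1=1$, the numbers $\eta_2,\eta_3$ must be algebraically independent. By \eqref{LA0}, the $A_{ik}$ are asymptotically proportional to $\pm\eta_i\eta_k$. The boundedness of $U$ then gives
$$\frac{\omega_1\eta_1^{2/3}}{\eta_2-\eta_3}+\frac{\omega_2\eta_2^{2/3}}{\eta_3-\eta_1}+\frac{\omega_3\eta_3^{2/3}}{\eta_1-\eta_2}=0$$
for some roots of unity $\omega_j$. No branch of the left side vanishes identically, since only its last term is unbounded as $\eta_3\to\infty$. So $\eta_2,\eta_3$ are dependent, a contradiction.

\smallskip
{\it Case 2: $n=4$, all the bodies are near, and $N\preceq H^2$.} With $b_{ij}=\lim A_{ij}/(\lambda h_1^2)$, equation \eqref{E} gives
\begin{equation}\label{Ebar}
\sum_{j\ne i}m_jb_{ij}\bar\tv_{ij}=\eta_i(\e_0-\eta_i\bar\q_i).
\end{equation}
If $b_{ij}\ne0$, then $\bar\tv_{ij}$ is null and orthogonal to $\bar\q_i$ and $\bar\q_j$.

Choose coordinates in which $\ip{{\bf a}}{{\bf b}}=a_1b_2+a_2b_1+a_3b_3$ and $\e_0=(1,0,0)$. For $a\in\mathbb C$ consider the null vector $\nv(a)=(-a^2/2,1,a)$, and let $Q_a$ be the set of bodies with $\bar\q_i\perp\nv(a)$. For $i,j\in Q_a$,
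$$\bar\q_i=\eta_i\nv(a)+\epsilon_i(-a,0,1),\qquad \bar\tv_{ij}=(\eta_j-\epsilon_i\epsilon_j\eta_i)\nv(a),$$
where $\epsilon_i=\pm1$. A high body has $\bar\q_i=\big((1-g_i^2)/(2\eta_i),\eta_i,g_i\big)$ for some $g_i$. It belongs to exactly two sets $Q_a$, those with $a=a_i^\pm=(g_i\mp1)/\eta_i$, where $\epsilon_i=\pm1$ respectively. Moreover
$$\e_0-\eta_i\bar\q_i=-\tfrac12\eta_i^2\big(\nv(a_i^+)+\nv(a_i^-)\big).$$

For $i\in Q_a$, decompose \eqref{Ebar} along the two null lines of $\bar\q_i^\perp$. The component along $\nv(a)$ is
$$\sum_{j\in Q_a\setminus\{i\}}m_jb_{ij}(\eta_j-\epsilon_i\epsilon_j\eta_i)=-\eta_i^3/2 .$$
Multiplying by $m_i\epsilon_i$ and summing gives $\sum_{Q_a}\epsilon_im_i\eta_i^3=0$. Consequently, for every map $f\colon\mathbb C\to\mathbb C$,
\begin{equation}\label{bal}
\sum_{i\in B}m_i\eta_i^3\big(f(a_i^+)-f(a_i^-)\big)=0 .
\end{equation}
The choice $f(a)=a^3$ gives $\sum_Bm_i(3g_i^2+1)=0$. The first coordinate of \eqref{Jbar} then yields
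$$\nu=\tfrac12\sum_Bm_i(1-g_i^2)=\tfrac23\sum_Bm_i .$$
Again $\nu$ lies in a finite set and $\nu\le M$. If the masses were independent, we could apply $\partial$ to $\sum_Bm_i(a_i^+-a_i^-)^{-2}=0$, which is the second equation in \eqref{eig}. Using \eqref{bal} with $f=\partial$, we would get $\eta_1^2=0$, which is false.

\smallskip
{\it Case 3: $n=4$, all the bodies are near, $N\succ H^2$, and some edge within $B$ is not short.} That edge contains the body $k$ of Lemma \ref{clique}. Relabel so that $k=1$, the edge is $12$, and $\bar c_{ij}=1$ on $T=\{2,3,4\}$. Put $\gamma_j=\bar c_{1j}$. By Lemma \ref{near} both $13$ and $14$ are short, for otherwise $\bar\q_1=\pm\bar\q_j$ for some $j\in T$ and $12$ would be short. By \eqref{D},
$$\sum_Tm_j\hat\xi_j=\sum_Tm_j\hat\xi_j\gamma_j=0,$$
so $\gamma_3=\gamma_4$ would imply $\gamma_2=\gamma_3$. We may thus take $\gamma_3=1$ and $\gamma_4=-1$.

With $\theta=\sum_Tm_j\eta_j$, equations \eqref{eig} read
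$$\nu\eta_j=\theta+m_1\gamma_j\ \ (j\in T),\quad \nu=m_1+\sum_Tm_j\gamma_j\eta_j,\quad \sum_Tm_j\eta_j^2=-m_1 .$$
Eliminating the $\gamma_j$ from the middle equation gives $\theta^2=m_1(m_1-2\nu)$. Since $m_2\eta_2=\theta-m_3\eta_3-m_4\eta_4$, the last equation becomes
\begin{multline}\label{sextic}
m_1\nu^2+m_3(\theta+m_1)^2+m_4(\theta-m_1)^2\\
+\frac1{m_2}\big[(\nu-m_3-m_4)\theta-m_1(m_3-m_4)\big]^2=0 .
\end{multline}
After substituting for $\nu$, this has degree $6$ in $\theta$. So $\nu$ lies in a finite set.

By \eqref{sextic}, $\theta$ is not real, so it is purely imaginary. The imaginary part of \eqref{sextic} gives $\nu=M-m_1$ or $m_3=m_4$. In the first case $\nu<M$, and the real part is a nontrivial relation among the masses,
$$(M-m_1)^2=m_1\big[m_2+2m_3+2m_4+(m_3-m_4)^2/m_2\big].$$
In the second case the masses are dependent, and the real part is
$$\nu^2=4m_3(\nu-m_1)+(2\nu-m_1)(\nu-2m_3)^2/m_2 .$$
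If $\nu>M$, then $\nu-2m_3>m_2$, and the right side exceeds $\nu^2+\nu(\nu-m_1)-2m_1m_3>\nu^2$. Hence $\nu\le M$.

The union of the three finite sets is the required $\Xi$.
\end{proof}

\section{The mutual distances are constant}

It remains to exclude continua in which each body stays on a fixed circle about the axis.

\begin{proposition}\label{rigid}{\bf (Rigidity)}
There is no continuum along which all the heights are constant.
\end{proposition}
\begin{proof}
For $n=3$ this follows from $S=0$. Let $n=4$. Some $c_{ij}$ is not constant, so some place has a short edge. At every such place Lemma \ref{clique} applies with $H\asymp1$: the short edges are exactly those of a flat triangle $T$, and they have the same order. Write $\bar c_{ij}=\epsilon_i\epsilon_j$ on $T$ and let $k$ be the fourth body. By \eqref{J},
$$\nu\epsilon_ih_i=\sum_Tm_j\epsilon_jh_j+m_kh_k\epsilon_ic_{ik}+o(1),\qquad i\in T.$$
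If $h_k=0$, the three numbers $\epsilon_ih_i$ are equal and nonzero, so $\nu=\sum_Tm_j$ and $h_i^2=1$ on $T$. The real configurations would then be singular. Hence $h_k\ne0$ and the $c_{ik}$ are bounded. So no place has both a short and a long edge.

On the real arc write $w_j+\iu x_j=r_j\zeta_j$, with $r_j\ge0$ constant and $|\zeta_j|=1$, and put $\ell_j=m_jh_jr_j$. Then
$$c_{ij}=h_ih_j+\frac{\sigma r_ir_j}2\Big(\frac{\zeta_i}{\zeta_j}+\frac{\zeta_j}{\zeta_i}\Big),\qquad
\sum_j\ell_j\zeta_j=\sum_j\ell_j\zeta_j^{-1}=0,$$
the last two equations coming from \eqref{J}.

We claim that no $\ell_j$ vanishes. Otherwise the nonzero $\ell_j\zeta_j$ form a closed polygon with at most three sides of fixed lengths, so the corresponding bodies have constant mutual distances. A body with $r_j=0$ has constant distances to all the others. The edges of a triangle $T$ as above are not constant, so $T$ contains two bodies of height zero. Since $\sum m_j\xi_jh_j=0$ by \eqref{D}, and $\xi_k\prec\xi_j$ for $j\in T$, its third body also has height zero. Pairing \eqref{E} with $\e$ for $i\in T$ now gives $A_{ik}h_k=0$, which is false.

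Consider a place with a long edge. The $\zeta_j$ are not all of the same order, and the largest and the smallest orders are each attained twice. So the bodies split into two pairs, say $\zeta_1\asymp\zeta_2\succ\zeta_3\asymp\zeta_4$. The functions $c_{12},c_{34}$ are bounded, $A_{12}\asymp A_{34}\asymp1$, and the other four $c_{ij}$ have poles of a common order. Pairing \eqref{W} with $\e$ gives
$$\sum_{j\ne1}m_jA_{1j}r_j(\zeta_1/\zeta_j-\zeta_j/\zeta_1)=0,$$
in which the long edges contribute $o(1)$. Hence $\zeta_1/\zeta_2\to\pm1$, and so $|\ell_1|=|\ell_2|$. Likewise $|\ell_3|=|\ell_4|$.

Let $d_1,d_2,d_3$ be the sums of these pole orders over the places with splittings $12|34$, $13|24$, $14|23$. The functions
$$s_{12}s_{34},\qquad s_{13}s_{24},\qquad s_{14}s_{23}$$
have $2(d_2+d_3)$, $2(d_1+d_3)$, and $2(d_1+d_2)$ poles, counted with multiplicity. They have the same nonzero divisor of zeros, because a triangle contains one edge of each opposite pair. Therefore $d_1=d_2=d_3>0$, and all the $|\ell_j|$ are equal.

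Four complex numbers of equal modulus and zero sum form two opposite pairs. So, on a subarc, two opposite edges are constant, say $c_{12}$ and $c_{34}$. This contradicts $d_2+d_3>0$.
\end{proof}

\part{\rm FINITENESS}

We now treat the configurations left out of Part 3 and prove the main results.

\section{Geodesic configurations and fixed points}

The first result holds for any number of bodies. Its proof adapts Shub's device \cite{Sh} of summing the equations over a cluster, which was applied to real curved configurations in \cite{Z}.

\begin{proposition}\label{geo}{\bf (Geodesic relative equilibria)}
For every $n\ge2$, all positive masses, and every $\lambda\ne0$, equation \eqref{crit} has finitely many classes of solutions that lie on a geodesic and are not fixed points.
\end{proposition}
\begin{proof}
Along a continuum we may write $\q_j=\e\cos\phi_j+{\bf f}\sin\phi_j$, where ${\bf f}\perp\e$ is a fixed complex unit vector. With $u_j=e^{2\iu\phi_j}$, equation \eqref{W} becomes
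$$\sum_{j\ne i}\epsilon_{ij}m_j\frac{u_iu_j}{(u_i-u_j)^2}=\lambda'\Big(u_i-\frac1{u_i}\Big),$$
where $\epsilon_{ij}=-\epsilon_{ji}=\pm1$ and $\lambda'\ne0$ are constants. Some $u_j$, say $u_1$, has a pole. Sum the equations, with weights $m_i$, over all $i$ such that $u_i\approx u_1$. The terms within this group cancel and the others on the left are bounded. The right side is $\asymp u_1$ because the masses are positive, a contradiction.
\end{proof}

\begin{proposition}\label{fix}{\bf (Fixed points)}
Any $n\le4$ positive masses have finitely many fixed points in $\mathbb S^3$, up to isometry.
\end{proposition}
\begin{proof}
The equation ${\bf F}_1={\bf 0}$ shows that $\dim V<n$. Suppose $\dim V=2$ and put $\delta_{ij}=\det(\q_i,\q_j)$. The mass vector is then in the kernel of the skew matrix with entries $1/(\delta_{ij}|\delta_{ij}|)$.

For $n=3$, a case known from \cite{DSCZ}, the $s_{ij}^2$ are proportional to $m_im_j$. By the law of sines, this determines the angles between the three lines $\mathbb R\q_i$. For $n=4$, changes of signs and labels, which preserve the rank, make $\delta_{ij}>0$ for $i<j$. Since $\delta_{13}\delta_{24}=\delta_{12}\delta_{34}+\delta_{14}\delta_{23}$, the Pfaffian
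$$(\delta_{12}\delta_{34})^{-2}-(\delta_{13}\delta_{24})^{-2}+(\delta_{14}\delta_{23})^{-2}$$
is positive, and there is no solution.

Now let $n=4$ and $\dim V=3$. The argument that gave \eqref{D} gives $A_{ij}=\xi_i\xi_j$ and $\sum m_j\xi_j\q_j={\bf 0}$, with $\xi_j>0$ (see also \cite{Z2}). Put $\vv_i=\xi_i^{1/3}\q_i$ and $p_i=m_i|\vv_i|^2$. Then $|\vv_i\times\vv_j|=1$ and $\sum p_j\vv_j={\bf 0}$. For $\{i,j,k,l\}=\{1,2,3,4\}$, crossing this relation with $\vv_i$ produces a plane triangle with sides $p_j,p_k,p_l$. Its exterior angles are the spherical angles at $\q_i$, so the ratios of the $p_j$ determine the configuration. Sixteen times its squared area is
$$\Delta_i=2(p_j^2p_k^2+p_j^2p_l^2+p_k^2p_l^2)-p_j^4-p_k^4-p_l^4 .$$
Twice its area is also $p_jp_k|\vv_i|\,|\det(\vv_i,\vv_j,\vv_k)|$. By Cramer's rule the determinant has modulus $\delta p_l$, for a common $\delta>0$. Hence
\begin{equation}\label{heron}
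m_1p_1\Delta_1=m_2p_2\Delta_2=m_3p_3\Delta_3=m_4p_4\Delta_4\ne0 .
\end{equation}

On a continuum consider $\Phi=\prod_i\Delta_i/p_i^4$, which is homogeneous of degree zero. At each place scale the $p_j$ so that $\max p_j\asymp1$.

Suppose all $\bar p_j\ne0$. If one $\bar\Delta_i$ vanished, all would, and every three of the $\bar p_j$ would have a vanishing signed sum. Let $\Lambda$ be the free abelian group they generate in $\mathbb C$. The four relations force every $\bar p_j$ to vanish in $\Lambda/2\Lambda$, so $\Lambda=0$, which is absurd. Thus $\Phi\asymp1$.

Suppose instead that $\bar p_4=0$ and $\bar p_1\ne0$. By \eqref{heron}, $0=\bar\Delta_1=-(\bar p_2^2-\bar p_3^2)^2$. If $\bar p_2=\bar p_3=0$ and $p_j$ is the largest of $p_2,p_3,p_4$, then $p_1\Delta_1\preceq p_j^4\prec p_j\Delta_j$, contrary to \eqref{heron}. So $\bar p_2\ne0$, and by symmetry $\bar p_1^2=\bar p_2^2=\bar p_3^2$. Then $\Delta_4\asymp1$, $\Delta_1\asymp\Delta_2\asymp\Delta_3\asymp p_4$, and $\Phi\asymp p_4^{-1}$.

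Since the ratios of the $p_j$ are not all constant, places of the second kind exist, up to relabelling. So $\Phi$ has poles but no zeros, which is impossible.
\end{proof}

\section{The main theorems}\label{main}

We can now count all the relative equilibria of up to 4 bodies.

\begin{theorem}\label{thH}{\bf (Finiteness in $\mathbb H^3_\kappa$)}
Let $\kappa<0$ and $2\le n\le4$. For all positive masses and all frequencies $(\alpha,\beta)\ne(0,0)$, there are finitely many classes of relative equilibria with these frequencies. Their number has a bound independent of the curvature, the masses, and the frequencies.
\end{theorem}
\begin{proof}
By Proposition \ref{red}, a continuum has $\dim V=2$ or $3$. Proposition \ref{geo} excludes the first case. In the second, $\nu>M$ by \eqref{range}, so the heights are constant by Proposition \ref{heights}, which contradicts Proposition \ref{rigid}. The bound is uniform because the curvature can be scaled out and the finite fibres of a semialgebraic family have bounded cardinality.
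\end{proof}

\begin{theorem}\label{thS}{\bf (Finiteness in $\mathbb S^3_\kappa$)}
Let $\kappa>0$ and $2\le n\le4$, and fix positive masses and frequencies $\alpha,\beta$. There are finitely many classes of relative equilibria with these frequencies in each of the following cases:

(i) $n\le3$;

(ii) $|\alpha|=|\beta|$;

(iii) $n=4$ and the masses lie outside a certain proper algebraic subset of $\mathbb R^4$, which does not depend on $\kappa,\alpha,\beta$.

\noindent For arbitrary positive masses there is a finite set $\mathcal E$, depending only on the masses, such that for all $\alpha,\beta$ with $|\alpha|\ne|\beta|$ only finitely many classes have $\kappa I\notin\mathcal E$.
\end{theorem}
\begin{proof}
Case (ii) is Proposition \ref{fix}, so let $\lambda\ne0$. By Propositions \ref{red}, \ref{geo}, and \ref{fix}, a continuum has $\dim V=3$. By Proposition \ref{rigid}, some height is not constant. By Proposition \ref{heights}, $n=4$, $\nu\in\Xi$, and the masses are algebraically dependent. This proves (i), and also the last statement with $\mathcal E=\Xi\cup(M-\Xi)$.

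The mass vectors that have infinitely many classes for some $\lambda$ form a semialgebraic set. This set misses the dense set of algebraically independent vectors, so it lies in a proper algebraic set. This proves (iii).
\end{proof}

In \cite{DSZ} and \cite{Z}, the solutions of \eqref{crit} that are not fixed points are called ordinary central configurations. They are counted there on a level of $I$, with $\lambda$ free.

\begin{corollary}\label{cor}{\bf (Fixed moment of inertia)}
Let $\kappa\ne0$ and $2\le n\le4$. For all positive masses and all but finitely many $c>0$, there are finitely many classes of ordinary central configurations with $I=c$. If $\kappa<0$, or in cases (i) and (iii) of Theorem \ref{thS}, the set of all their classes is a finite union of points and analytic arcs.
\end{corollary}
\begin{proof}
Consider the semialgebraic set of pairs formed by a number $\lambda\ne0$ and a class of solutions of \eqref{crit}. For $\kappa>0$, outside cases (i) and (iii), discard the pairs with $\kappa I\in\mathcal E$. The fibres over $\lambda$ are finite, so this set has dimension at most $1$. It is therefore a finite union of points and analytic arcs, on each of which $I$ is constant or strictly monotone. Its projection to the classes also has dimension at most $1$.
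\end{proof}

Some levels of $I$ must be excluded in general: two equal masses $m$ in $\mathbb S^3$ have infinitely many classes with $I=m$ \cite[Section 10]{DSZ}.

\part{\rm AN EXAMPLE}

The following construction shows that positivity of the masses does not guarantee finiteness on spheres of every dimension.

\section{A continuum of 8 equal masses in $\mathbb S^5$}

Consider the same equations of motion on the unit sphere of $\mathbb R^6$. Let $(a_i,b_i,c_i)$, $i=1,\dots,4$, be the triples of signs with product $1$, and place equal masses at
$$\q_i=\frac{(a_i,b_i,c_i,0,0,0)}{\sqrt3},\qquad
\q_i'=\frac{(a_i\cos\phi,0,0,a_i\sin\phi,b_i,c_i)}{\sqrt3}.$$
Each quadruple is a regular tetrahedron centred at the origin, so its internal forces cancel. We have $\ip{\q_i}{\q_j'}=\pm\frac13\cos\phi$, so all 16 pairs with one body in each tetrahedron have the same denominator in the force. The force of the second tetrahedron on $\q_i$ is thus a multiple of the tangential part of $\sum_j\q_j'={\bf 0}$, and likewise with the roles reversed.

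The configuration is therefore a fixed point for every $\phi$, and its mutual distances vary with $\phi\in[0,\pi/2]$. Identify $\mathbb R^6$ with $\mathbb C^3$ and multiply all the positions by $e^{\iu\alpha t}$. Each body then runs uniformly along a geodesic and feels no force. This gives a continuum of noncongruent relative equilibria with the same positive masses and the same frequencies.

\part{\rm CONCLUSIONS}

\section{Future perspectives}

For up to 4 bodies and prescribed frequencies, the finiteness question of \cite{D} is now settled in $\mathbb H^3_\kappa$. In $\mathbb S^3_\kappa$ we have not excluded a continuum of 4 bodies with special masses and $\kappa I\in\mathcal E$; the three cases in the proof of Proposition \ref{heights} describe how it would have to behave at infinity. We also do not know whether the exceptional levels of Corollary \ref{cor} can occur in $\mathbb H^3_\kappa$, or for generic masses.

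For $n\ge5$ the matrix $S$ may have rank $2$ or more, and the problem remains open apart from Proposition \ref{geo}. It would be interesting to know whether a continuum like that of Part 5 exists in $\mathbb S^3$ for some $n$.

\end{document}
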